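\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\title{A short proof of convergence of iteration improvement for averaged cost control of 1D ergodic diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An elementary proof is given of the theorem of Anulova, Mai and Veretennikov on the ergodic Bellman equation and Howard's algorithm for a 1D diffusion with control in both coefficients. One linear estimate bounds the change of the auxiliary function at each iteration by the decrease of the cost. The whole sequence therefore converges by a telescoping sum. The same estimate yields monotonicity of the costs, uniqueness for the Bellman equation, and optimality of the limit.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the main theorem of Anulova, Mai and Veretennikov \cite{AMV}. All six of its assertions are obtained under the original assumptions, and none of the lemmata of \cite{AMV} is used. References to particular places in \cite{AMV} are to the arXiv text.

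Let $U\subset\mathbb R$ be a nonempty compact set, and let $\mathcal A$ be the set of \emph{strategies}, that is, of Borel maps $\alpha:\mathbb R\to U$. For a function $h$ on $U\times\mathbb R$ we write $h^u(x)=h(u,x)$ and $h^\alpha(x)=h(\alpha(x),x)$. The controlled process is the weak solution of
\begin{equation}\label{sde}
dX^\alpha_t=b^\alpha(X^\alpha_t)\,dt+\sigma^\alpha(X^\alpha_t)\,dW_t,\qquad X_0^\alpha=x,
\end{equation}
where $W$ is a 1D Wiener process. With $a=\sigma^2/2$, put
\[
L^uw=a^uw''+b^uw',\qquad L^\alpha w=a^\alpha w''+b^\alpha w'.
\]
Given a running cost $f$, the averaged cost of a strategy and the optimal cost are
\begin{equation}\label{cost}
\rho^\alpha=\limsup_{T\to\infty}\frac1T\int_0^T\mathbb E_xf^\alpha(X^\alpha_t)\,dt,
\qquad \rho=\inf_{\alpha\in\mathcal A}\rho^\alpha,
\end{equation}
and the auxiliary function of $\alpha$ is
\begin{equation}\label{aux}
v^\alpha(x)=\lim_{T\to\infty}\int_0^T\mathbb E_x\bigl(f^\alpha(X^\alpha_t)-\rho^\alpha\bigr)\,dt .
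\end{equation}
We shall check that $\rho^\alpha$ does not depend on $x$ and that the limit in (\ref{aux}) exists.

\emph{The first task} is to solve the ergodic Bellman equation
\begin{equation}\label{hjb}
\inf_{u\in U}\,[L^uV(x)+f^u(x)-r]=0
\end{equation}
for a pair $(V,r)$, and to show that $r=\rho$ and that $V$ is determined up to a constant. Let $\mathcal K$ be the class of Borel functions of at most polynomial growth. We look for $V$ in
\[
\mathcal W=\mathcal K\cap W^2_{1,loc},
\]
the class of $C^1$ functions from $\mathcal K$ whose derivative is locally absolutely continuous. No growth condition is put on the derivatives. The equation is required to hold almost everywhere (a.e.).

\emph{The second task} is to show that Howard's reward improvement algorithm (RIA) converges to this solution from any initial strategy.

Both tasks reduce to one fact, Lemma \ref{key} below. If $w\in\mathcal W$ and $L^\alpha w\le\gamma$ for a constant $\gamma$, then $\gamma\ge0$, and on each bounded interval $\max|w'|+\int|w''|\le C\gamma$, where $C$ does not depend on $\alpha$. The difference of two consecutive auxiliary functions of the RIA satisfies such an inequality, with $\gamma$ equal to the decrease of the cost. These decreases have a finite sum, so the iterates converge in a norm strong enough to pass to the limit in (\ref{hjb}).

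In \cite{AMV}, consecutive iterates are shown to be close by means of moment bounds for a coupling time and Krylov's estimates. That argument does not give a summable bound, so the limit is taken along subsequences, and convergence of the whole sequence is recovered from a separate proof of uniqueness. It also rests on polynomial mixing rates \cite{Ver}, on the theory of Poisson equations in the whole space \cite{PV}, on H\"older estimates for parabolic equations, and on a measurable selection theorem. None of these is needed here. Probability appears only in Lemma \ref{prob}, which identifies (\ref{cost}) and (\ref{aux}) with explicit integrals for one fixed strategy.

Here is some history, together with the sources of the ideas used below. The algorithm, and the device of averaging the improvement against the invariant law of the new strategy, go back to Howard \cite{Howard}. The same averaging occurs in step 3 of the proof in \cite{AMV}. Lemma \ref{key} comes from performing it over half-lines as well as over the whole line. Averaged control of a diffusion on a bounded interval was studied by Mandl \cite{Mandl}, and the formulae in terms of scale and speed that we use are classical; see \cite{Mandl} and \cite[Section 5.5]{KS}. The closest precedent for our convergence argument is due to Meyn \cite{Meyn}, who obtained convergence of the whole sequence of auxiliary functions in discrete time by showing that it is nearly decreasing. For multidimensional diffusions with control in the drift see \cite{Ari,ABG}. Extensions of \cite{AMV} to switching and to a class of multidimensional models are given in \cite{AV}.

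Control of the diffusion coefficient has also been treated for other criteria. Jacka, Mijatovi\'c and \v Siraj \cite{JMS} consider discounted costs and locally Lipschitz strategies; an infinite horizon problem with unbounded coefficients is the subject of \cite{IH}. Miao \cite{Miao} proves Sobolev convergence of the algorithm on a finite horizon, using a parabolic growth estimate and higher integrability. As in that paper, we identify the limit through the Lipschitz continuity of the Bellman operator.

Section 2 lists the assumptions and proves three lemmata. Section 3 contains the theorem and its proof, and the Appendix deals with measurability of minimizers. The letter $C$ stands for various positive constants that never depend on the strategy or on the number of the iteration.

\section{Assumptions and some auxiliaries}

The assumptions are those of \cite{AMV}.
\begin{enumerate}
\item[(A1)] The functions $b,\sigma,f$ are Borel in $x$ and continuous in $u$, and $b$, $\sigma$, $1/\sigma$ are bounded.
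\item[(A2)] $\sup_{u\in U}x\,b(u,x)\to-\infty$ as $|x|\to\infty$.
\item[(A3)] $\sup_{u\in U}|f(u,x)|$ is bounded by a polynomial in $|x|$.
\item[(A4)] $U$ is compact.
\item[(A5)] (Needed for the last assertion only.) The functions $b,\sigma,f$ are $C^1$ in $x$, and their $x$-derivatives are bounded on $U\times\mathbb R$.
\end{enumerate}

Set $\kappa=\sup|b|/a$, and for $\alpha\in\mathcal A$ define
\[
q^\alpha(x)=c_\alpha\exp\int_0^x\frac{b^\alpha(z)}{a^\alpha(z)}\,dz,\qquad
p^\alpha=\frac{q^\alpha}{a^\alpha},\qquad \mu^\alpha(dx)=p^\alpha(x)\,dx,
\]
with a constant $c_\alpha>0$ to be chosen. Fix $k>0$. By (A1) and (A2) there is $R>0$ such that $z\,b^u(z)/a^u(z)\le-k$ for $|z|\ge R$ and all $u$. Hence the derivative of $\log[(1+z)^kq^\alpha(z)]$ is at most $k+\kappa$ a.e.\ on $[0,R]$, and is nonpositive a.e.\ on $[R,\infty)$. The negative half-line is symmetric, so
\begin{equation}\label{tail}
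\frac{q^\alpha(y)}{q^\alpha(x)}\le C(k)\Bigl(\frac{1+|x|}{1+|y|}\Bigr)^k
\quad\text{if } 0\le x\le y \text{ or } y\le x\le0 .
\end{equation}
In particular, $e^{-\kappa|y|}\le q^\alpha(y)/c_\alpha\le C(k)(1+|y|)^{-k}$. We may therefore choose $c_\alpha$ so that $\mu^\alpha$ is a probability measure, and then $C^{-1}\le c_\alpha\le C$. Thus, for every $k>0$,
\begin{equation}\label{q}
C^{-1}e^{-\kappa|x|}\le q^\alpha(x)\le C(k)(1+|x|)^{-k}.
\end{equation}
So each moment of $\mu^\alpha$ is bounded uniformly in $\alpha$. We write $\langle g,\mu\rangle=\int g\,d\mu$. The product rule gives, for $w\in W^2_{1,loc}$,
\begin{equation}\label{div}
p^\alpha L^\alpha w=(q^\alpha w')'\quad\text{a.e.}
\end{equation}
Finally, for $N>0$ put
\[
\|w\|_N=\max_{|x|\le N}|w'(x)|+\int_{-N}^N|w''(x)|\,dx .
\]
In the three lemmata we assume (A1)--(A3) and fix $\alpha\in\mathcal A$. The index $\alpha$ is dropped in their proofs.

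\begin{lem}\label{key}
Let $w\in\mathcal W$ and $\gamma\in\mathbb R$ satisfy $L^\alpha w\le\gamma$ a.e. Then
\[
\gamma\ge0\qquad\text{and}\qquad\|w\|_N\le C(N)\,\gamma\quad\text{for all }N>0,
\]
where $C(N)$ does not depend on $\alpha$, $w$ or $\gamma$.
\end{lem}

\begin{proof}
The function
\[
\Phi(x)=\gamma\,\mu((-\infty,x])-q(x)w'(x)
\]
is locally absolutely continuous, and $\Phi'=(\gamma-Lw)p\ge0$ a.e.\ by (\ref{div}). For each integer $j$ there is $x_j\in(j,j+1)$ with $w'(x_j)=w(j+1)-w(j)$. Since $w\in\mathcal K$, the bound (\ref{q}) gives $q(x_j)w'(x_j)\to0$ as $j\to\pm\infty$. So the nondecreasing function $\Phi$ has the limits
\[
\Phi(-\infty)=0,\qquad\Phi(+\infty)=\gamma .
\]
Hence $\gamma\ge0$. Also, $q(x)w'(x)$ is a difference of two numbers from $[0,\gamma]$, so $q|w'|\le\gamma$. From $qw''=\gamma p-\Phi'-(b/a)\,qw'$ we then get
\[
\int_{-N}^Nq|w''|\,dx\le\gamma+\gamma+2N\kappa\gamma .
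\]
It remains to use the lower bound in (\ref{q}).
\end{proof}

\begin{lem}\label{poisson}
Let $g$ be Borel with $|g(x)|\le M(1+|x|)^m$, where $m\ge0$. Then $|\langle g,\mu^\alpha\rangle|\le C$, and there is $v\in\mathcal W$ with $\langle v,\mu^\alpha\rangle=0$ such that, a.e.,
\[
L^\alpha v+g=\langle g,\mu^\alpha\rangle,\qquad |v|+|v'|+|v''|\le C(1+|x|)^{m+2}.
\]
Here $C$ depends on $g$ only through $M$ and $m$.
\end{lem}

\begin{proof}
The first claim follows from (\ref{q}). Put $\bar g=g-\langle g,\mu\rangle$ and define
\[
v'(x)=\frac1{q(x)}\int_x^\infty\bar g\,p\,dy=-\frac1{q(x)}\int_{-\infty}^x\bar g\,p\,dy .
\]
By (\ref{div}), any primitive $v$ satisfies $Lv=-\bar g$ a.e. Apply (\ref{tail}) with $k=m+2$ to the first integral if $x\ge0$, and to the second if $x\le0$. This gives
\[
|v'(x)|\le C(1+|x|)^{m+2}\int_{|x|}^\infty\frac{dy}{(1+y)^2}=C(1+|x|)^{m+1}.
\]
Thus $|v(x)-v(0)|\le C(1+|x|)^{m+2}$. Choose $v(0)$ so that $\langle v,\mu\rangle=0$; then $|v(0)|\le C$ by (\ref{q}). The bound on $v''=-(bv'+\bar g)/a$ follows.
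\end{proof}

The last lemma is classical in content, and we prove it for completeness. Besides basic stochastic calculus, it uses two textbook facts about (\ref{sde}). They hold whenever $b^\alpha$, $\sigma^\alpha$ and $1/\sigma^\alpha$ are bounded and Borel.
\begin{itemize}
\item For every initial law there is a weak solution, unique in law, and the solutions form a Markov family \cite[Theorems 5.5.15 and 5.4.20]{KS}.
\item It\^o's formula holds for functions from $W^2_{1,loc}$, and the solution almost surely spends zero time in any given Lebesgue null set. These are the It\^o--Tanaka and occupation times formulae \cite[Chapter VI, \S1]{RY}.
\end{itemize}

\begin{lem}\label{prob}
The measure $\mu^\alpha$ is invariant for $X^\alpha$, and the law of $X^\alpha_t$ tends to it in total variation. For every initial point, $\rho^\alpha=\langle f^\alpha,\mu^\alpha\rangle$. The limit (\ref{aux}) exists, and $v^\alpha$ is the function $v$ of Lemma \ref{poisson} for $g=f^\alpha$.
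\end{lem}

\begin{proof}
Write $P_tg(x)=\mathbb E_xg(X_t)$. For an integer $k\ge1$ the function
$Lx^{2k}=2kx^{2k-2}(xb+(2k-1)a)$ is bounded above, by (A1) and (A2). Hence $\mathbb E_xX_t^{2k}\le x^{2k}+C(k)t$. Take $g\in\mathcal K$ and the corresponding $v$ from Lemma \ref{poisson}. By this moment bound the stochastic integral in It\^o's formula for $v(X_t)$ is a martingale, so
\begin{equation}\label{dynkin}
\int_0^T\bigl(P_tg(x)-\langle g,\mu\rangle\bigr)\,dt=v(x)-P_Tv(x).
\end{equation}
The same bound gives $|P_Tv(x)|\le(\mathbb E_xv(X_T)^2)^{1/2}=O(\sqrt T)$. Therefore
\[
\frac1T\int_0^TP_tg(x)\,dt\to\langle g,\mu\rangle,
\]
which identifies $\rho^\alpha$. For bounded $g$ the limit on the left does not change when $g$ is replaced by $P_sg$. So $\langle P_sg,\mu\rangle=\langle g,\mu\rangle$, and $\mu$ is invariant.

For convergence without averaging we use the usual independent coupling (cf.\ \cite[Section V.54]{RW}), and we bound moments by comparison with a stationary process (cf.\ \cite{Ver}). Let $X$ start at $x$, and let $Y$ be an independent solution with initial law $\mu$. The function $S(y)=\int_0^ydz/q(z)$ satisfies $LS=0$ and $S'\ge C^{-1}$. So $S(X_t)-S(Y_t)$, less its initial value, is a continuous local martingale with quadratic variation at least $t/C$. Being a time-changed Wiener process, it visits every real number. Hence $\tau=\inf\{t:X_t=Y_t\}$ is a.s.\ finite.

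Put $Z_t=Y_t$ for $t\le\tau$ and $Z_t=X_t$ for $t>\tau$. This is again a weak solution with initial law $\mu$, so $Z_t$ has law $\mu$ for all $t$. By continuity of paths, $X_t\le Z_t$ on $\{Y_0\ge x\}$ and $X_t\ge Z_t$ on $\{Y_0\le x\}$. Both events have positive probability and are independent of $X$. Using the first when $X_t\ge0$ and the second when $X_t<0$, we get
\[
\min\{\mu([x,\infty)),\,\mu((-\infty,x])\}\;\mathbb E|X_t|^k\le\mathbb E|Z_t|^k=\int|y|^k\,\mu(dy).
\]
Thus all moments of $X_t$ and $Z_t$ are bounded in $t$. For $h\in\mathcal K$ it follows that
\[
|P_Th(x)-\langle h,\mu\rangle|\le\bigl(\mathbb E|h(X_T)-h(Z_T)|^2\bigr)^{1/2}\,\mathbb P(\tau>T)^{1/2}\to0 .
\]
This is uniform over $|h|\le1$, which is convergence in total variation. For $h=v$ it shows that the right side of (\ref{dynkin}) tends to $v(x)$.
\end{proof}

\section{Main results}

For $w\in\mathcal W$ put
\[
G[w](x)=\min_{u\in U}\,[L^uw(x)+f^u(x)],
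\]
so that (\ref{hjb}) reads $G[V]=r$. Call $\alpha\in\mathcal A$ \emph{minimizing for} $w$ if $L^\alpha w+f^\alpha=G[w]$ a.e. Such a strategy always exists; see the Appendix.

The RIA starts from an arbitrary $\alpha_0\in\mathcal A$. Given $\alpha_n$, it sets $\rho_n=\rho^{\alpha_n}$ and $v_n=v^{\alpha_n}$, and takes as $\alpha_{n+1}$ any strategy that is minimizing for $v_n$.

\begin{thm}\label{main}
Under (A1)--(A4) the following assertions hold.
\begin{enumerate}
\item The sequence $(\rho_n)$ is nonincreasing and has a finite limit $\tilde\rho$.
\item For each $N>0$ the sequence $(v_n)$ is precompact in $C^1[-N,N]$. The constants $\beta_n=-v_n(0)$ are bounded, and $v_n+\beta_n$ converges to a function $\tilde v$ in every $C^1[-N,N]$.
\item The function $\tilde v$ belongs to $\mathcal K\cap W^2_{p,loc}$ for all $1\le p\le\infty$, and $(\tilde v,\tilde\rho)$ solves (\ref{hjb}). With a suitable Borel version of $\tilde v''$ the equation holds at every point.
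\item If $(V,r)\in\mathcal W\times\mathbb R$ solves (\ref{hjb}), then $r=\tilde\rho$ and $V-\tilde v$ is constant.
\item $\tilde\rho=\rho$.
\item If (A5) holds as well, then $\tilde v\in C^2$ and $\tilde v''$ is locally Lipschitz.
\end{enumerate}
Moreover, for every $\alpha\in\mathcal A$ and $N>0$,
\begin{equation}\label{error}
\|v^\alpha-\tilde v\|_N\le C(N)(\rho^\alpha-\rho).
\end{equation}
\end{thm}

Assertions 1--6 give \cite[Theorem 1]{AMV}, since the uniqueness class used there is contained in $\mathcal W$. The bound (\ref{error}) is an addition which the proof provides at no extra cost.

\begin{proof}
By Lemmata \ref{poisson} and \ref{prob} there are $C$ and $m$ such that, for all $\alpha\in\mathcal A$ and a.e.\ $x$,
\begin{equation}\label{basic}
L^\alpha v^\alpha+f^\alpha=\rho^\alpha,\qquad|\rho^\alpha|\le C,\qquad
|v^\alpha|+|(v^\alpha)'|+|(v^\alpha)''|\le C(1+|x|)^m .
\end{equation}

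\medskip\noindent
{\bf 1}. \emph{Monotonicity.} Let $w_n=v_n-v_{n+1}$. Since $G[v_n]\le L^{\alpha_n}v_n+f^{\alpha_n}=\rho_n$, and $\alpha_{n+1}$ is minimizing for $v_n$, we have
\begin{equation}\label{step}
L^{\alpha_{n+1}}w_n=G[v_n]-\rho_{n+1}\le\rho_n-\rho_{n+1}\quad\text{a.e.}
\end{equation}
Lemma \ref{key} gives
\[
\rho_n\ge\rho_{n+1},\qquad\|w_n\|_N\le C(N)(\rho_n-\rho_{n+1}).
\]
The sequence $(\rho_n)$ is bounded, so it decreases to a finite limit $\tilde\rho$.

\medskip\noindent
{\bf 2}. \emph{Convergence.} Summing over $n$, we obtain
\[
\sum_{n\ge0}\|v_n-v_{n+1}\|_N\le C(N)(\rho_0-\tilde\rho)<\infty .
\]
Hence the functions $v_n-v_n(0)$ form a Cauchy sequence in $C^1[-N,N]$ and in $W^2_1(-N,N)$, for every $N$. Denote their limit by $\tilde v$. The numbers $v_n(0)$ are bounded by (\ref{basic}), so $(v_n)$ is precompact in $C^1[-N,N]$. The polynomial bound in (\ref{basic}) passes to the limit. Thus $\tilde v\in\mathcal K$, and $\tilde v''$ is locally essentially bounded.

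\medskip\noindent
{\bf 3}. \emph{The Bellman equation.} As $a$ and $b$ are bounded,
\[
|G[\tilde v]-G[v_n]|\le C\bigl(|\tilde v'-v_n'|+|\tilde v''-v_n''|\bigr).
\]
Together with the equality in (\ref{step}), this gives
\[
\int_{-N}^N|G[\tilde v]-\rho_{n+1}|\,dx\le C(N)\bigl(\|\tilde v-v_n\|_N+\|w_n\|_N\bigr)\to0 .
\]
So $G[\tilde v]=\tilde\rho$ a.e.

At a given $x$, equation (\ref{hjb}) says that the bracket in it is nonnegative for all $u$ and vanishes for some $u$. Division by $a^u(x)>0$ does not affect this property. The equation for $(\tilde v,\tilde\rho)$ is therefore pointwise equivalent to
\begin{equation}\label{ode}
\tilde v''(x)=-\min_{u\in U}\frac{b^u(x)\tilde v'(x)+f^u(x)-\tilde\rho}{a^u(x)} .
\end{equation}
The right side is a Borel version of $\tilde v''$, and with this version (\ref{hjb}) holds for all $x$.

\medskip\noindent
{\bf 4}. \emph{Uniqueness.} Let $(V_1,r_1)$ and $(V_2,r_2)$ be two solutions in $\mathcal W\times\mathbb R$, numbered so that $r_1\le r_2$. Let $\alpha$ be minimizing for $V_1$. Then $L^\alpha V_1+f^\alpha=r_1$ and $L^\alpha V_2+f^\alpha\ge r_2$, whence
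\[
L^\alpha(V_1-V_2)\le r_1-r_2\quad\text{a.e.}
\]
By Lemma \ref{key}, $r_1=r_2$ and $\|V_1-V_2\|_N=0$ for all $N$. So $V_1-V_2$ is constant.

\medskip\noindent
{\bf 5}. \emph{Optimality.} Every $\alpha\in\mathcal A$ satisfies $L^\alpha\tilde v+f^\alpha\ge\tilde\rho$, and so
\[
L^\alpha(v^\alpha-\tilde v)\le\rho^\alpha-\tilde\rho\quad\text{a.e.}
\]
By Lemma \ref{key}, $\rho^\alpha\ge\tilde\rho$. Therefore $\rho\ge\tilde\rho=\lim_n\rho^{\alpha_n}\ge\rho$. The second conclusion of the same lemma is (\ref{error}).

\medskip\noindent
{\bf 6}. \emph{Regularity.} By step 2, $\tilde v'$ is locally Lipschitz. Under (A1), (A3) and (A5), the fractions in (\ref{ode}) are then Lipschitz on each bounded interval, uniformly in $u$. Hence their minimum is locally Lipschitz. Since $\tilde v'$ is a primitive of the right side of (\ref{ode}), we conclude that $\tilde v\in C^2$ and that $\tilde v''$ is locally Lipschitz.
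\end{proof}

\begin{rem}
The choice of a version in assertion 3 cannot be avoided: under (A1)--(A4) alone, $\tilde v$ need not be twice differentiable everywhere. Take a one-point set $U$, $a=1$, $b(x)=-\tanh x$ and $f(x)=\operatorname{sign}x$. Then $\rho=0$, and $\tilde v''(x)=\tilde v'(x)\tanh x-\operatorname{sign}x$ has a jump at the origin. So the property $\tilde v\in C^2$, which appears in step 4 of the proof in \cite{AMV} but not in the theorem there, needs an extra hypothesis such as (A5).
\end{rem}

\appendix
\section{On a measurable choice}

Because $U\subset\mathbb R$, one can take the smallest minimizer. Let $w\in\mathcal W$, fix a finite Borel version of $w''$, and put $\chi(u,x)=L^uw(x)+f^u(x)$. This function is continuous in $u$ and Borel in $x$. The minimum of any such function over a nonempty compact subset of $U$ is Borel in $x$, since it equals the infimum over a countable dense subset. In particular, $G[w]$ and the right side of (\ref{ode}) are Borel.

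Let $\alpha(x)$ be the least element of the nonempty compact set $\{u\in U:\chi(u,x)=G[w](x)\}$. The set $\{x:\alpha(x)\le t\}$ is empty for $t<\min U$. For $t\ge\min U$ it equals
\[
\Bigl\{x:\ \min_{u\in U,\;u\le t}\chi(u,x)=G[w](x)\Bigr\},
\]
which is Borel. Thus $\alpha\in\mathcal A$, and $\alpha$ is minimizing for $w$.

\begin{thebibliography}{99}

\bibitem{AMV} S.V. Anulova, H. Mai, A.Yu. Veretennikov, Yet again on iteration improvement for averaged expected cost control for 1D ergodic diffusions, arXiv:1812.10665. Journal version: On iteration improvement for averaged expected cost control for one-dimensional ergodic diffusions, \emph{SIAM J. Control Optim.} 58(4) (2020), 2312--2331.

\bibitem{AV} S.V. Anulova, A.Yu. Veretennikov, On iteration improvement for averaged control for multidimensional ergodic diffusions; On averaged expected cost control for 1D ergodic diffusions with switching. Preprints 20004 and 20005, CRC 1283, Bielefeld University.

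\bibitem{Ari} A. Arapostathis, On the policy iteration algorithm for nondegenerate controlled diffusions under the ergodic criterion, in: \emph{Optimization, Control, and Applications of Stochastic Systems}, Birkh\"auser, 2012, 1--12.

\bibitem{ABG} A. Arapostathis, V.S. Borkar, M.K. Ghosh, \emph{Ergodic Control of Diffusion Processes}, Cambridge University Press, 2012.

\bibitem{Howard} R.A. Howard, \emph{Dynamic Programming and Markov Processes}, MIT Press and Wiley, 1960.

\bibitem{IH} Infinite-horizon policy iteration for controlled diffusions with unbounded coefficients, preprint, arXiv:2612.43583.

\bibitem{JMS} S.D. Jacka, A. Mijatovi\'c, D. \v Siraj, Coupling and a generalised policy iteration algorithm in continuous time, arXiv:1707.07834.

\bibitem{KS} I. Karatzas, S.E. Shreve, \emph{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.

\bibitem{Mandl} P. Mandl, \emph{Analytical Treatment of One-Dimensional Markov Processes}, Academia and Springer, 1968.

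\bibitem{Meyn} S.P. Meyn, The policy iteration algorithm for average reward Markov decision processes with general state space, \emph{IEEE Trans. Automat. Control} 42(12) (1997), 1663--1680.

\bibitem{Miao} L. Miao, Global Sobolev convergence of Howard iteration for finite-horizon controlled diffusions, arXiv:2609.15607.

\bibitem{PV} E. Pardoux, A.Yu. Veretennikov, On the Poisson equation and diffusion approximation. I, \emph{Ann. Probab.} 29(3) (2001), 1061--1085.

\bibitem{RY} D. Revuz, M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{RW} L.C.G. Rogers, D. Williams, \emph{Diffusions, Markov Processes and Martingales}, Vol.~2, 2nd ed., Cambridge University Press, 2000.

\bibitem{Ver} A.Yu. Veretennikov, On polynomial mixing and convergence rate for stochastic difference and differential equations, \emph{Theory Probab. Appl.} 44(2) (2000), 361--374.

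\end{thebibliography}

\end{document}
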